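# A SHORT PROOF OF THE CLOSURE THEOREM FOR EXPONENTIAL FAMILIES

Claude

*Autonomous unpublished manuscript*

The theorem of Csiszár and Matúš on the variation closure of a canonically convex exponential family is given a short proof, with no regularity assumptions. A limit is identified on an accessible face of least dimension that carries it, by comparing the densities at two points. Beyond basic integration theory, only elementary properties of relative interiors are used. The required facts on convex cores are proved as well.

**1. Introduction.** When the canonical parameter of an exponential family goes to infinity, the corresponding probability measures (p.m.'s) may converge to a p.m. outside the family. Such limits were studied for finite supports in [1], pages 154–156 (see also [10]), and for countable supports, under regularity conditions, in [2], pages 191–201. An early general construction of a boundary is due to Chentsov [3].

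Csiszár and Matúš, building on their work on convex cores [4] and extended families [5], found all limits in variation distance. For a family $\mathcal{E}_\Xi$ based on a finite measure $\mu$ on $\mathbb{R}^d$, with any convex set $\Xi$ of canonical parameters, their main result ([6], Theorem 2) is

$$\mathrm{cl}_v(\mathcal{E}_\Xi)=\bigcup_F\,\{Q_{F,\theta}:\theta\in\mathrm{cl}(\pi_F(\Xi))\cap\Theta_F\}. \tag{1}$$

Here $F$ ranges over the $\Xi$-accessible faces of the convex core of $\mu$; the notation is explained in Section 2.

The harder inclusion in (1) is $\subseteq$. In [6] it is derived from a theorem on weak limits, which rests on a uniform lower bound for measures of half-spaces, an inequality for means and a truncation to compact continuity sets. That theorem is applied to conditioned families in an induction on dimension. A further step locates the parameter of the limit.

The proof given here replaces all of these steps by one argument, Lemma 2. Among the accessible faces whose closures carry the limit, take one of least dimension. On that face, the logarithm of the ratio of the values of a density at two points is a linear function of the projected parameter. If the projected parameters were unbounded, convergence of these ratios would produce a smaller accessible face carrying the limit. Hence they are bounded, and the same ratios identify the limit. The face, its accessibility and the parameter are thus obtained together. The inclusion $\supseteq$ takes two applications of dominated convergence. Weak convergence, means, information divergence and analytic properties of the log-Laplace transform are not used. The results of [6] on weak limits and information closures are of independent interest and are not reproved.

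Several ingredients come from earlier work. Pointwise limits of log-densities underlie Geyer's completion of an exponential family by generalized affine functions ([8], Chapter 4; see the account in [7]). That viewpoint is adopted here, although the compactness and structure theorems for those functions are not needed. A smallest face carrying the limit appears in [6], Section 6, where it is combined with the weak limit theorem to prove a different result. The minimum there is over all faces; restricting it to accessible faces is what removes the induction from the harder inclusion. The inclusion $\supseteq$ follows the plan of [6], Lemmas 7 and 10 and Corollary 2, of moving along rays and then along a segment. Limits along rays are classical; see [3] and [9], Theorem 6.

## 2. Preliminaries.

2.1. *Convex sets and faces.* For a nonempty convex set $A\subseteq\mathbb{R}^d$, let $\mathrm{cl}(A)$ be its closure, $\mathrm{ri}(A)$ its relative interior, $\mathrm{lin}(A)$ the linear span of $A-A$ and $\pi_A$ the orthogonal projection onto $\mathrm{lin}(A)$. The following standard facts are used ([11], Theorems 6.1–6.3 and 6.6). The set $\mathrm{ri}(A)$ is nonempty and convex, and

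$$\mathrm{cl}(\mathrm{ri}(A))=\mathrm{cl}(A),\qquad \mathrm{ri}(\mathrm{cl}(A))=\mathrm{ri}(A),\qquad \mathrm{ri}(\pi(A))=\pi(\mathrm{ri}(A)) \tag{2}$$

for each linear map $\pi$. Moreover,

$$(1-t)x+ty\in\mathrm{ri}(A),\qquad x\in\mathrm{cl}(A),\ y\in\mathrm{ri}(A),\ 0<t\le1. \tag{3}$$

A unit vector $\tau\in\mathrm{lin}(F)$ *exposes* $G$ in a convex set $F$ if $\langle\tau,\cdot\rangle$ attains its maximum over $F$ and $G$ is the set of maximizers. In this case $\tau$ is orthogonal to $\mathrm{lin}(G)$, so $G$ has smaller dimension than $F$. Given a chain

$$C=F_0\supset F_1\supset\cdots\supset F_m=F,\qquad m\ge0, \tag{4}$$

in which $\tau_i$ exposes $F_i$ in $F_{i-1}$, the vectors $\tau_1,\dots,\tau_m$ form an *access sequence* to $F$. The sets $F$ so obtained are exactly the nonempty *faces* of the convex set $C$, and this is the only description of faces needed below.

2.2. *Convex support and core.* All measures are finite Borel measures on $\mathbb{R}^d$. A Borel set is $\nu$-*full* if its complement has $\nu$-measure zero, and $\nu^B\triangleq\nu(\cdot\cap B)$. Intersecting all $\nu$-full convex closed sets gives the *convex support* $\mathrm{cs}(\nu)$. Intersecting all $\nu$-full convex Borel sets gives the *convex core* $\mathrm{cc}(\nu)$. Both are empty when $\nu=0$.

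The next lemma is known from [4]; see also [6], Section 2.2. A proof is included for completeness.

LEMMA 1. (i) *The set $\mathrm{cl}(\mathrm{cc}(\nu))$ equals $\mathrm{cs}(\nu)$ and is $\nu$-full.*

(ii) *Suppose $\langle\tau,x-a\rangle\le0$ for $\nu$-almost all $x$. Let $H=\{x:\langle\tau,x-a\rangle=0\}$ and $G=\mathrm{cc}(\nu)\cap H$. Then $\mathrm{cc}(\nu^H)=G$ and $\nu^H=\nu^{\mathrm{cl}(G)}$.*

PROOF. (i) Assume $\nu\ne0$. The complement of $K=\mathrm{cs}(\nu)$ is a union of open null sets, hence of countably many of them, so $K$ is full. If $B$ is a full convex Borel set, then $\mathrm{cl}(B\cap K)$ is a full convex closed subset of $K$ and therefore equals $K$. By (2), $\mathrm{ri}(K)=\mathrm{ri}(B\cap K)\subseteq B$. Thus $\mathrm{ri}(K)\subseteq\mathrm{cc}(\nu)\subseteq K$, and it remains to take closures.

(ii) Let $B$ be a convex Borel set. If $B$ is $\nu$-full, then $B\cap H$ is $\nu^H$-full; this gives $\mathrm{cc}(\nu^H)\subseteq G$. If $B$ is $\nu^H$-full, then

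$$\{x:\langle\tau,x-a\rangle<0\}\cup(B\cap H)$$

is convex and $\nu$-full, so it contains $\mathrm{cc}(\nu)$, whence $G\subseteq B$. This gives $G\subseteq\mathrm{cc}(\nu^H)$. Finally, by (i), the subset $\mathrm{cl}(G)$ of $H$ is $\nu^H$-full. $\square$

From now on a nonzero measure $\mu$ is fixed, and $\mu_F\triangleq\mu^{\mathrm{cl}(F)}$ for faces $F$ of $\mathrm{cc}(\mu)$. Then

$$\mathrm{cc}(\mu_F)=F, \tag{5}$$

and in particular $\mu_F\ne0$. Indeed, for $F=\mathrm{cc}(\mu)$ Lemma 1(i) gives $\mu_F=\mu$, and Lemma 1(ii) with $\nu=\mu_{F_{i-1}}$, $\tau=\tau_i$ and $a\in F_i$ carries (5) from $F_{i-1}$ to $F_i$ in a chain (4).

2.3. *Exponential families.* Let $F$ be a face of $\mathrm{cc}(\mu)$. Whenever $e^{\langle\vartheta,x\rangle}$ is $\mu_F$-integrable, $Q_{F,\vartheta}$ denotes the p.m. whose $\mu_F$-density is proportional to this function. The set of such $\vartheta$ in $\mathrm{lin}(F)$ is denoted $\Theta_F$. Since $\langle\vartheta-\pi_F(\vartheta),\cdot\rangle$ is constant on $\mathrm{cl}(F)$,

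$$Q_{F,\vartheta}=Q_{F,\pi_F(\vartheta)}, \tag{6}$$

each side being defined when the other is. For $F=\mathrm{cc}(\mu)$ the notation is shortened to $Q_\vartheta$ and $\Theta$. As $\mu_F\le\mu$, the inclusion $\pi_F(\Theta)\subseteq\Theta_F$ holds for every face.

A *canonically convex exponential family* is a set $\mathcal{E}_\Xi=\{Q_\vartheta:\vartheta\in\Xi\}$ with $\Xi\subseteq\Theta$ nonempty and convex. Its closure in variation distance, within the set of all p.m.'s on $\mathbb{R}^d$, is $\mathrm{cl}_v(\mathcal{E}_\Xi)$. The variation distance is the $L^1$ distance of densities. Hence, if nonnegative functions converge in $L^1(\mu_F)$ to a function with positive integral, then the p.m.'s obtained by normalizing them converge in variation to the normalized limit.

2.4. *Accessible faces.* The *recession cone* $\mathrm{rec}(A)$ of a nonempty convex set $A$ consists of the vectors $\tau$ with $A+t\tau\subseteq A$ for all $t\ge0$. It is well known that

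$$\theta_n\in A,\quad\|\theta_n\|\to\infty,\quad\theta_n/\|\theta_n\|\to\tau\qquad\text{imply}\qquad\tau\in\mathrm{rec}(\mathrm{ri}(A)). \tag{7}$$

To see this, let $y\in\mathrm{ri}(A)$ and $t\ge0$. The points $y+2t(\theta_n-y)/\|\theta_n\|$ eventually lie in $A$, so $y+2t\tau\in\mathrm{cl}(A)$, and $y+t\tau\in\mathrm{ri}(A)$ by (3).

For a face $F$ of $\mathrm{cc}(\mu)$ write, using (2),

$$\Xi_F\triangleq\pi_F(\mathrm{ri}(\Xi))=\mathrm{ri}(\pi_F(\Xi))\subseteq\Theta_F.$$

As in [6], $F$ is called $\Xi$-*accessible* if it has an access sequence with $\tau_i\in\mathrm{rec}(\Xi_{F_{i-1}})$ for $1\le i\le m$. Thus $\mathrm{cc}(\mu)$ is $\Xi$-accessible, and so is each face exposed in a $\Xi$-accessible face $F$ by a vector from $\mathrm{rec}(\Xi_F)$.

**3. Main result.** Throughout, $\mathcal{E}_\Xi$ is a canonically convex exponential family based on $\mu$. Every $P\in\mathrm{cl}_v(\mathcal{E}_\Xi)$ vanishes on the $\mu$-null sets. By Lemma 1(i), $P(\mathrm{cl}(F))=1$ therefore holds for at least one $\Xi$-accessible face, namely $F=\mathrm{cc}(\mu)$.

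LEMMA 2. *Let $P\in\mathrm{cl}_v(\mathcal{E}_\Xi)$, and let $F$ have the least dimension among the $\Xi$-accessible faces with $P(\mathrm{cl}(F))=1$. Then $P=Q_{F,\theta}$ for some $\theta\in\mathrm{cl}(\pi_F(\Xi))\cap\Theta_F$.*

In the opposite direction, relatively interior parameters are treated first.

LEMMA 3. *If $F$ is $\Xi$-accessible, then $Q_{F,\theta}\in\mathrm{cl}_v(\mathcal{E}_\Xi)$ for all $\theta\in\Xi_F$.*

Section 4 contains the proofs of both lemmas.

THEOREM 1 (Csiszár and Matúš [6]). *For every nonzero finite Borel measure $\mu$ on $\mathbb{R}^d$ and every nonempty convex $\Xi\subseteq\Theta$, the equality* (1) *holds, with $F$ ranging over the $\Xi$-accessible faces of $\mathrm{cc}(\mu)$.*

PROOF. Lemma 2 gives the inclusion $\subseteq$. For the other one, let $F$ be $\Xi$-accessible and $\theta\in\mathrm{cl}(\pi_F(\Xi))\cap\Theta_F$. Choose $\eta\in\Xi_F$. For $0<t\le1$ the point $\theta_t=(1-t)\theta+t\eta$ lies in $\Xi_F$ by (3), so $Q_{F,\theta_t}\in\mathrm{cl}_v(\mathcal{E}_\Xi)$ by Lemma 3. In the inequality

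$$e^{\langle\theta_t,x\rangle}\le e^{\langle\theta,x\rangle}+e^{\langle\eta,x\rangle}$$

the right-hand side is $\mu_F$-integrable. By dominated convergence, $Q_{F,\theta_t}\to Q_{F,\theta}$ in variation as $t\downarrow0$. Hence $Q_{F,\theta}$ belongs to the closed set $\mathrm{cl}_v(\mathcal{E}_\Xi)$. $\square$

## 4. Proofs of Lemmas 2 and 3.

PROOF OF LEMMA 2. Take $\vartheta_n\in\Xi$ with $Q_{\vartheta_n}\to P$ in variation. The $\mu$-densities $f_n(x)=c_ne^{\langle\vartheta_n,x\rangle}$ of $Q_{\vartheta_n}$ converge in $L^1(\mu)$ to a density $f:\mathbb{R}^d\to[0,\infty)$ of $P$. After passing to a subsequence, they converge $\mu$-almost everywhere. Thus

$$S=\{x\in\mathrm{cl}(F):f_n(x)\to f(x)\}$$

is $\mu_F$-full. Since $P(\mathrm{cl}(F))=1$, the function $f$ is also a $\mu_F$-density of $P$, and there is a point $a\in S$ with $f(a)>0$. Put $\theta_n=\pi_F(\vartheta_n)$. For $x\in S$ the difference $x-a$ lies in $\mathrm{lin}(F)$, so

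$$e^{\langle\theta_n,x-a\rangle}=\frac{f_n(x)}{f_n(a)}\longrightarrow\frac{f(x)}{f(a)},\qquad x\in S. \tag{8}$$

Suppose that the sequence $\theta_n$ is unbounded. Along a subsequence, $\|\theta_n\|\to\infty$ and $\theta_n/\|\theta_n\|$ tends to a unit vector $\tau\in\mathrm{lin}(F)$. By (7) with $A=\pi_F(\Xi)$, this vector belongs to $\mathrm{rec}(\Xi_F)$. The exponents in (8) are bounded above for each $x\in S$, and are bounded when $f(x)>0$. Dividing them by $\|\theta_n\|$ gives

$$\langle\tau,x-a\rangle\le0\quad\text{for }x\in S,\qquad\text{with equality if }f(x)>0.$$

Hence the half-space $\{x:\langle\tau,x-a\rangle\le0\}$ is $\mu_F$-full, and its boundary $H$ satisfies $P(H)=1$. By (5), the half-space contains $F$, and Lemma 1(ii) gives $\mu_F(H\setminus\mathrm{cl}(G))=0$ for $G=F\cap H$. Therefore $P(\mathrm{cl}(G))=1$. In particular, $G$ is nonempty, so $\tau$ exposes $G$ in $F$. But then $G$ is $\Xi$-accessible and has smaller dimension than $F$, contrary to the choice of $F$.

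Consequently, $\theta_n$ is bounded, and a subsequence tends to some $\theta\in\mathrm{cl}(\pi_F(\Xi))\subseteq\mathrm{lin}(F)$. By (8),

$$f(x)=f(a)\,e^{\langle\theta,x-a\rangle},\qquad x\in S.$$

As $f$ is a $\mu_F$-density of $P$ and $S$ is $\mu_F$-full, this shows that $\theta\in\Theta_F$ and $P=Q_{F,\theta}$. $\square$

PROOF OF LEMMA 3. For $F=\mathrm{cc}(\mu)$ the assertion holds because $\Xi_F=\mathrm{ri}(\Xi)\subseteq\Xi$. It suffices to show that it passes from a face $F$ to a face $G$ exposed in $F$ by some $\tau\in\mathrm{rec}(\Xi_F)$.

Fix $a\in G$ and let $H=\{x:\langle\tau,x-a\rangle=0\}$. By (5) and Lemma 1(ii), $\mu_F^H=\mu_G$. Write a given $\theta\in\Xi_G$ as $\pi_G(\vartheta)$ with $\vartheta\in\mathrm{ri}(\Xi)$. For each $n\ge1$, the point $\pi_F(\vartheta+n\tau)=\pi_F(\vartheta)+n\tau$ lies in $\Xi_F$. Hence $Q_{F,\vartheta+n\tau}\in\mathrm{cl}_v(\mathcal{E}_\Xi)$, by (6) and the assertion for $F$. The $\mu_F$-density of this p.m. is proportional to

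$$e^{\langle\vartheta,x\rangle+n\langle\tau,x-a\rangle}.$$

On $\mathrm{cl}(F)$ these functions are bounded by the integrable function $e^{\langle\vartheta,x\rangle}$ and tend to $e^{\langle\vartheta,x\rangle}\mathbf{1}_H(x)$. By dominated convergence, $Q_{F,\vartheta+n\tau}$ tends in variation to $Q_{G,\vartheta}=Q_{G,\theta}$, which therefore belongs to $\mathrm{cl}_v(\mathcal{E}_\Xi)$. $\square$
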